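\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Three-dimensional Navier-Stokes equations with space-time white noise:
a short proof by Gaussian rotation}
\author{Claude}
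\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

In this paper we give a short new proof of a theorem of R.~Zhu and X.~Zhu: the solutions of the
three dimensional (3D) Navier-Stokes (N-S) equation with mollified space-time white noise converge
up to the explosion time, for every initial value in $\cC^\eta$, $-1<\eta<-\frac12$. Instead of
expanding the solution in powers of the noise, we rotate the noise into an independent copy and
follow the solution along the rotation. The proof rests on one estimate for the linearised equation,
one second moment computation, and translation invariance. No object of degree three or four in the
noise is constructed and no renormalisation constant is introduced.

\vspace{1mm}
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60H17, 35Q30}

\vspace{1mm}
\noindent{\footnotesize{\bf Keywords}: stochastic Navier-Stokes equation, space-time white noise,
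Gaussian rotation, paraproduct, translation invariance}

\section{Introduction}

We are concerned with the velocity $u$ of an incompressible fluid on the torus
$\T^3=(\R/2\pi\mathbb{Z})^3$, stirred by a force $\xi$ which is white in time and in space. In the
normalisation of \cite{ZZ15} the equation reads
\begin{equation}\label{ns}
\partial_tu=\Delta u-\tfrac12P\,{\rm div}(u\otimes u)+P\xi,\qquad u(0)=Pu_0,
\end{equation}
where $P$ is the Leray projection, acting as the identity on constants.

In two dimensions, Da Prato and Debussche \cite{DD02} solved \eqref{ns} by subtracting the solution
$X$ of the linear equation. In three dimensions $X$ has regularity just below $-\frac12$. However many
explicit terms are subtracted, the remainder has regularity below $\frac12$, so its product with $X$
is not classically defined. R.~Zhu and X.~Zhu \cite{ZZ15} overcame this in two ways, by regularity
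structures \cite{Hai14} and by paracontrolled distributions \cite{GIP15}. Both of their proofs
construct a list of polynomials in the noise, of degree up to four, and estimate the Wiener chaos
components one by one. The global non-unique solutions of \cite{HZZ23} are built on the same list.

Since then the general theory has been simplified in several directions. The spectral gap inequality
replaces Feynman diagrams by an induction over the terms of the expansion, see \cite{LOTT24,HS24} and,
in the paracontrolled setting, \cite{BM26}. For the dynamical $\Phi^4_3$ model an exponential
transformation shortens the deterministic part of the proof \cite{JP23}. All these approaches keep
the higher order stochastic objects. Our aim is to prove the theorem of \cite{ZZ15} without them.

The key idea is as follows. Mollify the noise, and let $U=X+V$ be the solution started from rest.
Given an independent copy $\bar\xi$ of $\xi$, put $\xi_\theta=\xi\cos\theta+\bar\xi\sin\theta$. We
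make three observations.
\begin{itemize}
\item The equation linearised around $U$ is under control as soon as $V$ is bounded in $\cC^{-1/4}$
and one quadratic expression in $X$ is bounded.
\item The derivative $\partial_\theta U(\xi_\theta)$ solves this linear equation with the forcing
$\partial_\theta\xi_\theta$, which is independent of $\xi_\theta$. Conditionally on $\xi_\theta$ it
is therefore Gaussian, and it follows that $V(\xi)$ is close to $V(\bar\xi)$ in $\cC^{-1/4}$ for short
times.
\item The law of $V(\bar\xi)$ is translation invariant, so $V(\xi)$ is close to all its own
translates. Being a divergence, it has spatial mean zero. Hence it is small.
\end{itemize}
This closes a bootstrap for $V$. The same reasoning, applied to the difference of two approximations,
gives their convergence. Initial values are then added by a fixed point argument which uses the same
linear estimate.

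Several ingredients are borrowed. The rotation is the device of Maurey and Pisier for Gaussian
concentration \cite{Pis86}. Controlling the fluctuations of a solution through its sensitivity to the
noise is familiar in stochastic homogenisation \cite{GO11}. For singular SPDEs the closest work is
\cite{LOTT24,HS24}, where this principle is applied to the terms of the expansion; we apply it to the
nonlinear solution itself. For the linearised equation we use the paracontrolled splitting of
\cite{GIP15}, written as a system as in \cite{MW17}, with the resonant term treated as a random
operator as in \cite{GKO24}. The commutator bound \eqref{comm} is of the type used in
\cite{GIP15,CC18,ZZ15}, and the cancellation by reflection in Proposition \ref{prop:X} also appears in
\cite{ZZ15}. We prove all these estimates below and use no result of \cite{ZZ15}.

We now state the theorem, which is \cite[Theorem 1.1]{ZZ15}. Here
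$\cC^\eta=B^\eta_{\infty,\infty}(\T^3)$, with norm $\|\cdot\|_\eta$.

\begin{theorem}\label{main}
Let $-1<\eta<-\frac12$ and $u_0\in\cC^\eta$. Let $\xi$ be an $\R^3$-valued white noise on
$\R\times\T^3$. Let $\rho\in C_c^\infty(\R^4)$ satisfy $\int\rho=1$ and $\rho(t,x)=\rho(t,-x)$, and put
$\rho_\eps(t,x)=\eps^{-5}\rho(t/\eps^2,x/\eps)$. Denote by $u_\eps$ the maximal solution of \eqref{ns}
with $\rho_\eps*\xi$ in place of $\xi$. Then there are a random time $\tau>0$ and a process $u$, not
depending on $\rho$, such that almost surely
$$u-e^{t\Delta}Pu_0\in C([0,\tau);\cC^\eta),\qquad
\sup_{t<\tau}\|u(t)\|_\eta=\infty\ \text{ if }\tau<\infty .$$
The times $\tau_L=\inf\{t:\|u(t)\|_\eta\ge L\}\wedge L$ increase to $\tau$, and for every $L$
$$\sup_{t\in[0,\tau_L]}\|u_\eps(t)-u(t)\|_\eta\to0\quad\text{in probability as }\eps\to0 .$$
\end{theorem}

\begin{remark}
i) The interval $(-1,-\frac12)$ is the union of the ranges of $\eta$ allowed in \cite{ZZ15}. The
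supremum of a difference of solutions is understood to be $+\infty$ if one of them does not exist on
the whole interval.

ii) The process $u$ is always continuous in $\cC^\eta$ on $(0,\tau)$. It is continuous at $t=0$ exactly
when $e^{t\Delta}Pu_0$ is, for instance when $u_0$ lies in the closure of the smooth functions. The
same restriction applies to each $u_\eps$, so the assertion $u\in C([0,\tau);\cC^\eta)$ of \cite{ZZ15}
has to be read in this sense.
\end{remark}

Section 2 is deterministic and treats the linearised equation and the dependence on initial values.
Section 3 contains the Gaussian estimates, the rotation argument and the proof of Theorem \ref{main}.
We close with a comparison with the earlier proofs in Remark \ref{rem:compare}.

\section{N-S equation by linearisation}

Throughout the paper we fix
$$\kappa=\tfrac1{100}\min\{1+\eta,-\tfrac12-\eta\}\le\tfrac1{400},\qquad
\gamma=\tfrac12+\kappa,\qquad\beta=\tfrac12-2\kappa .$$
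Implicit constants may depend on $\eta$, on the mollifiers and on the exponents in the estimate at
hand. They never depend on $\eps$ or on the length $T\le1$ of the time interval.

\subsection{Preliminaries on Besov spaces and paraproducts}

For vector fields we write $fg=\frac12(f\otimes g+g\otimes f)$. Let $(\Delta_j)_{j\ge-1}$ be the
Littlewood-Paley blocks, $\Delta_{<j}=\sum_{i<j}\Delta_i$ and
$\tilde\Delta_j=\sum_{|i-j|\le1}\Delta_i$. The norm of $B^\alpha_{p,\infty}$ is
$\sup_j2^{j\alpha}\|\Delta_jf\|_{L^p}$. Bony's decomposition is
$$fg=f\prec g+f\circ g+g\prec f,\qquad f\prec g=\sum_j\Delta_{<j-1}f\,\Delta_jg,\qquad
f\circ g=\sum_j\Delta_jf\,\tilde\Delta_jg .$$
The following facts can be found in \cite[Chapter 2]{BCD11}.

\begin{lemma}\label{lem:bony}
The operator $P$ is bounded on every $\cC^\alpha$, and
$B^\alpha_{p,\infty}\subset B^{\alpha-3/p+3/p'}_{p',\infty}$ for $1\le p\le p'\le\infty$. Moreover,
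\begin{align*}
\|f\prec g\|_\alpha&\lesssim\|f\|_{L^\infty}\|g\|_\alpha,&&\\
\|f\prec g\|_{\alpha+\alpha'}&\lesssim\|f\|_{\alpha'}\|g\|_\alpha&&\text{if }\alpha'<0,\\
\|f\circ g\|_{B^{\alpha+\alpha'}_{p,\infty}}&\lesssim\|f\|_{B^{\alpha'}_{p,\infty}}\|g\|_\alpha
&&\text{if }\alpha+\alpha'>0,\\
\|f\|_{L^\infty}&\lesssim\|f\|_{\alpha}^{1-\vartheta}\|f\|_{\alpha'}^{\vartheta}
&&\text{if }\alpha<0<\alpha',\ \vartheta=-\alpha/(\alpha'-\alpha).
\end{align*}
The heat semigroup is a contraction on $\cC^\alpha$. For $t\le1$ and $\lambda\ge0$ we have
$\|e^{t\Delta}f\|_{\alpha+\lambda}\lesssim t^{-\lambda/2}\|f\|_\alpha$ and
$\|(e^{t\Delta}-1)f\|_{\alpha-2\kappa}\lesssim t^\kappa\|f\|_\alpha$.
\end{lemma}

We need one space which is not of H\"older type, namely $\cB=B^{1/2+2\kappa}_{p,\infty}$ with
$p=1/\kappa$. Its purpose is to contain $H^2$ and still allow resonant products with $\cC^{-\gamma}$.
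Lemma \ref{lem:bony} gives
\begin{equation}\label{B}
\cC^{1/2+2\kappa}\subset\cB\subset\cC^\beta,\qquad H^2\subset\cB\ \text{compactly},\qquad
\|f\circ g\|_{-2\kappa}\lesssim\|f\|_{\cB}\|g\|_{-\gamma}.
\end{equation}

For a Banach space $Y$ we write $L^q_TY=L^q(0,T;Y)$. We denote by $C_TY$ the bounded continuous
functions $(0,T]\to Y$ with the supremum norm. We denote by $C^\nu_TY$ the $\nu$-H\"older functions on
$[0,T]$ which vanish at $0$, normed by the H\"older seminorm. Thus
$\|f\|_{C_TY}\le T^\nu\|f\|_{C^\nu_TY}$. Put
$$G_t=-e^{t\Delta}P\,{\rm div},\qquad Jg(t)=\int_0^tG_{t-s}g(s)\,ds .$$
Each entry of $G_t$ has the form $e^{t\Delta}\mu(D)$, where the symbol $\mu$ is odd, homogeneous of
degree one and smooth away from the origin. By scaling and integration by parts, as in
\cite[Lemmas 2.2 and 2.4]{BCD11}, $\Delta_je^{t\Delta}\mu(D)$ is the convolution over $\R^3$ with a
kernel $K_{j,t}$ satisfying
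\begin{equation}\label{kernel}
\int_{\R^3}|K_{j,t}(y)|(1+2^j|y|)\,dy\lesssim2^je^{-c4^jt},\qquad 0\le t\le1,
\end{equation}
for some $c>0$. (For $j=-1$, first cut $\mu$ off near the origin without changing it on
$\mathbb{Z}^3$.) Consequently,
\begin{equation}\label{G}
\|G_tg\|_{L^\infty}\lesssim t^{-1/2}\|g\|_{L^\infty},\qquad
\|G_tg\|_{\alpha+\lambda}\lesssim t^{-(1+\lambda)/2}\|g\|_\alpha\quad(\lambda\ge-1).
\end{equation}

\begin{lemma}\label{lem:schauder}
Let $\lambda\ge-1$ and $1\le m\le q\le\infty$. Then
\begin{align*}
\|Jg\|_{L^q_T\cC^{\alpha+\lambda}}&\lesssim T^\nu\|g\|_{L^m_T\cC^\alpha}
&&\text{if }\nu:=\tfrac{1-\lambda}2+\tfrac1q-\tfrac1m>0,\\
\|Jg\|_{C^\kappa_T\cC^{\alpha+\lambda}}&\lesssim\|g\|_{L^m_T\cC^\alpha}
&&\text{if }\tfrac{1-\lambda}2-\tfrac1m>\kappa .
\end{align*}
\end{lemma}

\begin{proof}
The first bound is \eqref{G} combined with Young's inequality. For the second, write
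$$Jg(t')-Jg(t)=(e^{(t'-t)\Delta}-1)Jg(t)+\int_t^{t'}G_{t'-s}g(s)\,ds .$$
Apply the first bound with $q=\infty$ to $Jg(t)$ in $\cC^{\alpha+\lambda+2\kappa}$, and to the integral
in $\cC^{\alpha+\lambda}$.
\end{proof}

Let $X$ be a continuous vector field on $[0,\infty)\times\T^3$ with $X(0)=0$, and let $a\in\cC^\eta$.
The mild form of the N-S equation is
\begin{equation}\label{mild}
u=e^{t\Delta}a+X+\tfrac12J(uu).
\end{equation}
When $a=0$ we denote the solution by $U$ and call it the solution from rest. If $U$ is a continuous
vector field, the linear equation
\begin{equation}\label{lin}
w=f+J(Uw)
\end{equation}
is a Volterra equation with kernel $O((t-s)^{-1/2})$ by \eqref{G}. It is therefore uniquely solvable,
both in $L^1_TL^\infty$ and in $C([0,T]\times\T^3)$. We write its solution as $w=R_Uf$.

The next lemma is classical \cite{FJR72,Kat84}. It is only used qualitatively, for fixed $\eps$.

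\begin{lemma}\label{lem:classical}
{\rm(i)} Equation \eqref{mild} has a maximal solution $u$, continuous on $(0,T^*)\times\T^3$, with
$u-e^{t\Delta}a\in C([0,T^*);\cC^\eta)$. If $T^*<\infty$, then $\|u(t)\|_\eta\to\infty$ as
$t\uparrow T^*$. Every solution in $L^r_TL^\infty$ with $r>2$ agrees with $u$ before $T\wedge T^*$.

{\rm(ii)} Let $a=0$. The set of $X$ for which $T^*>T$ is open for the supremum norm on
$[0,T]\times\T^3$. On this set $X\mapsto U\in C([0,T]\times\T^3)$ is continuously differentiable, with
derivative $R_U$.
\end{lemma}

\begin{proof}
We have $\|e^{t\Delta}a\|_{L^\infty}\lesssim t^{\eta/2}\|a\|_\eta$ and $\eta>-1$. By \eqref{G}, Picard
iteration converges in the norm $\sup_tt^{-\eta/2}\|u(t)\|_{L^\infty}$, on an interval whose length
depends only on $\|a\|_\eta$ and $\sup|X|$. This gives existence and the blow-up criterion. Continuity
in $\cC^\eta$ follows from Lemma \ref{lem:schauder} with $1/m=5\kappa-\eta$. Uniqueness follows from
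$\|J(uv)\|_{L^r_TL^\infty}\lesssim T^{1/2-1/r}\|u\|_{L^r_TL^\infty}\|v\|_{L^r_TL^\infty}$. If $a=0$,
the iteration also converges in the supremum norm. Part (ii) is then the implicit function theorem,
because \eqref{lin} is uniquely solvable.
\end{proof}

\subsection{Linearised N-S equation}

For continuous vector fields $U,U'$ on $[0,T]\times\T^3$ and $0\le s<t\le T$, define the operator
$$S_{U,U'}(t,s)w=\big(G_{t-s}(w\prec U(s))\big)\circ U'(t).$$
For a family $S$ of such operators we put
$$\|S\|_T=\sup_{0\le s<t\le T}(t-s)^{1-\kappa}\|S(t,s)\|_{\cC^\beta\to\cC^{-1/10}} .$$
A bold letter denotes the pair $\bU=(U,S_{U,U})$. Pairs are subtracted componentwise and measured by
$\|(U,S)\|_T=\|U\|_{C_T\cC^{-\gamma}}+\|S\|_T$. Finally, we abbreviate
$$|V|_T=\sup_{t\le T}\|V(t)\|_{-1/4}.$$

\begin{lemma}\label{lem:shift}
There is a constant $K$ with the following property. If $U=X+V$ and $U'=X'+V'$, and if $\|\bX\|_T$,
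$\|\bX'\|_T$, $|V|_T$ and $|V'|_T$ are at most $1$, then
$$\|\bU\|_T\le K,\qquad\|\bU-\bU'\|_T\le K\big(\|\bX-\bX'\|_T+|V-V'|_T\big).$$
\end{lemma}

\begin{proof}
By \eqref{G}, $G_{t-s}$ gains $1-2\kappa$ derivatives at the cost of $(t-s)^{-1+\kappa}$. Since
$1-2\kappa-\gamma-\frac14>0$, Lemma \ref{lem:bony} gives
$\|S_{W,V}\|_T+\|S_{V,W}\|_T\lesssim\|W\|_{C_T\cC^{-\gamma}}|V|_T$ for all $W$ and $V$. Both claims
follow by bilinearity from $S_{U,U}=S_{X,X}+S_{X,V}+S_{V,U}$.
\end{proof}

We fix this $K$ from now on. For $\zeta\in\{\eta,-\gamma\}$ we define $q\in(1,2)$ and two spaces by
$$\frac2q=\frac12-\zeta+3\kappa,\qquad E_T=L^q_T\cB\cap C_T\cC^\zeta,\qquad
F_T=L^q_T\cC^\beta\cap C_T\cC^\zeta .$$
By \eqref{B}, $E_T\subset F_T$. The choice $\zeta=\eta$ will serve for initial values, and the choice
$\zeta=-\gamma$ for variations of the noise.

\begin{proposition}\label{prop:lin}
There is $T_0\in(0,1]$ such that, for $T\le T_0$ and continuous vector fields $U,U'$ with
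$\|\bU\|_T,\|\bU'\|_T\le K$,
$$\|R_Uf-R_{U'}f\|_{F_T}+\|R_Uf-R_{U'}f\|_{C^\kappa_T\cC^{\zeta+1/3}}
\lesssim\|\bU-\bU'\|_T\|f\|_{E_T}.$$
In particular, taking $U'=0$, both norms of $R_Uf-f$ are bounded by a constant times $\|f\|_{E_T}$.
\end{proposition}

\begin{proof}
For $\bw=(w,w^\sharp)\in F_T\times L^q_T\cB$ define
$$g=U\prec w+w^\sharp\circ U+\int_0^tS_{U,U}(t,s)w(s)\,ds,\qquad
\cM\bw=\big(J(w\prec U)+Jg,\ Jg\big).$$
Suppose that $\bw=(f,f)+\cM\bw$. Then $w-w^\sharp=J(w\prec U)$, so the last two terms of $g$ add up to
$w\circ U$. Hence $w\prec U+g=Uw$, that is, $w=R_Uf$.

Lemma \ref{lem:bony}, \eqref{B} and Young's inequality in time give
$$\|g\|_{L^q_T\cC^{-1/10}}+\|w\prec U\|_{L^q_T\cC^{-\gamma}}
+\|w\prec U\|_{L^\infty_T\cC^{\zeta-\gamma}}\lesssim\|\bU\|_T\|\bw\| .$$
We apply the first bound of Lemma \ref{lem:schauder} with $m=q$, taking $\lambda=\frac35+2\kappa$ for
$g$ and $\lambda=1-\kappa$ for $w\prec U$. This yields
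\begin{equation}\label{M1}
\|Jg\|_{L^q_T\cC^{1/2+2\kappa}}+\|J(w\prec U)\|_{L^q_T\cC^\beta}
\lesssim T^{\kappa/2}\|\bU\|_T\|\bw\| .
\end{equation}
Next we apply the second bound. For $g$ we take $m=q$ and $\lambda=\zeta+\frac{13}{30}$, so that
$\frac{1-\lambda}2-\frac1q=\frac1{30}-\frac{3\kappa}2>\kappa$. For $w\prec U$ we take $m=\infty$ and
$\lambda=\frac56+\kappa$. This yields
\begin{equation}\label{M2}
\|Jg\|_{C^\kappa_T\cC^{\zeta+1/3}}+\|J(w\prec U)\|_{C^\kappa_T\cC^{\zeta+1/3}}
\lesssim\|\bU\|_T\|\bw\| .
\end{equation}
Thus $\|\cM\|\lesssim T^{\kappa/2}\|\bU\|_T$, and we choose $T_0$ so that $\|\cM\|\le\frac12$. Then
$\bw=(1-\cM)^{-1}(f,f)$ satisfies $\|\bw\|\lesssim\|f\|_{E_T}$.

Let $\cM'$ and $\bw'$ correspond to $U'$. As $\cM$ is linear in the pair $\bU$, the bounds \eqref{M1}
and \eqref{M2} hold for $\cM-\cM'$ with $\|\bU-\bU'\|_T$ in place of $\|\bU\|_T$. The identity
$$\bw-\bw'=\cM(\bw-\bw')+(\cM-\cM')\bw'$$
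first gives $\|\bw-\bw'\|\lesssim\|\bU-\bU'\|_T\|f\|_{E_T}$. Together with \eqref{M2} it then gives the
H\"older bound.
\end{proof}

\subsection{N-S equation with an initial value}

\begin{proposition}\label{prop:data}
For every $L\ge1$ there are $T_L\in(0,T_0]$ and $C_L\ge1$ such that the following holds for
$T\le T_L$. Suppose that the solutions from rest $U,U'$ associated with $X,X'$ exist on $[0,T]$ and
satisfy $\|\bU\|_T,\|\bU'\|_T\le K$. If $\|a\|_\eta,\|a'\|_\eta\le L$, then the solutions $u,u'$ of
\eqref{mild} with data $(a,X)$ and $(a',X')$ exist on $[0,T]$, and
$$\sup_{t\le T}\|u(t)-u'(t)\|_\eta\le C_L\big(\|a-a'\|_\eta+\|\bU-\bU'\|_T\big).$$
\end{proposition}

\begin{proof}
Take $\zeta=\eta$. The field $u=U+w$ solves \eqref{mild} if
\begin{equation}\label{fix}
w=R_U\big(e^{t\Delta}a+\tfrac12J(ww)\big).
\end{equation}
Since $\|e^{t\Delta}a\|_{1/2+2\kappa}\lesssim t^{-1/q+\kappa/2}\|a\|_\eta$, we have
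$\|e^{t\Delta}a\|_{E_T}\lesssim\|a\|_\eta$.

Put $1/m=5\kappa-\eta$, so that $1<m\le q$. The interpolation exponent $\vartheta=-\eta/(\beta-\eta)$
satisfies $2\vartheta/q=5\kappa\vartheta-\eta\le1/m$. By Lemma \ref{lem:bony} we therefore have
$\|w\|_{L^{2m}_TL^\infty}\lesssim\|w\|_{F_T}$. We apply Lemma \ref{lem:schauder} with $\alpha=0$, using
the first bound with $\lambda=\frac12+2\kappa$ and the second with $\lambda=\eta$. The relevant
exponents are $\frac{1+\eta}2-\frac{9\kappa}2$ and $\frac{1+\eta}2-5\kappa$, and both exceed $\kappa$.
Hence
$$\|J(w\tilde w)\|_{E_T}\lesssim T^\kappa\|w\tilde w\|_{L^m_TL^\infty}
\lesssim T^\kappa\|w\|_{F_T}\|\tilde w\|_{F_T}.$$
By Proposition \ref{prop:lin}, if $T^\kappa L$ is small enough, the right hand side of \eqref{fix} is a
$\frac12$-contraction of a ball of radius $CL$ in $F_T$. The same proposition shows that the fixed
points satisfy $\|w-w'\|_{F_T}\lesssim\|a-a'\|_\eta+L\|\bU-\bU'\|_T$.

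Now $U+w$ lies in $L^{2m}_TL^\infty$ and is bounded in $\cC^\eta$. By Lemma \ref{lem:classical} it is
the maximal solution, and $T^*>T$. The estimate follows because $\eta\le-\gamma$.
\end{proof}

\section{N-S equation by Gaussian rotation}

We compare two approximations. Let $\rho'$ be a second mollifier as in Theorem \ref{main}, possibly
equal to $\rho$. Put $\cH=L^2(\R\times\T^3;\R^3)$ and
$$\cI g(t)=\int_0^te^{(t-s)\Delta}Pg(s)\,ds,\qquad\cI_\eps g=\cI(\rho_\eps*g),\qquad
X=\cI_\eps\xi .$$
Then $u_\eps$ is the solution of \eqref{mild} with $a=Pu_0$. A prime marks objects built from
$\rho'_{\eps'}$ in place of $\rho_\eps$; for example $X'=\cI'_{\eps'}\xi$. We regard $\xi$ as a random
distribution, so that all these objects are deterministic functions of $\xi$ which commute with spatial
translations.

\subsection{Gaussian estimates}

We begin with the usual form of Kolmogorov's criterion.

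\begin{lemma}\label{lem:kolm}
Let $Z(z,x)$, with $z\in[0,T]^d$ and $x\in\T^3$, be a continuous random field with values in the sum of
the Wiener chaoses of order at most two, and let $Z(0,\cdot)=0$. Suppose that $\alpha'<\alpha\le0$,
$\nu>0$ and
$$\|\Delta_lZ(z,x)-\Delta_lZ(z',x)\|_{L^2(\Omega)}\le N2^{-l\alpha}|z-z'|^\nu
\quad\text{for all }l,x,z,z'.$$
Then $\big\|\sup_z\|Z(z)\|_{\alpha'}\big\|_{L^r(\Omega)}\lesssim NT^\nu$ for every $r<\infty$.
\end{lemma}

\begin{proof}
All $L^r(\Omega)$ norms with $r<\infty$ are equivalent on these chaoses \cite[Theorem 5.10]{Jan97}.
Bernstein's inequality gives
$\|f\|_{\alpha'}^r\lesssim\sum_l2^{l(\alpha'r+3)}\|\Delta_lf\|_{L^r}^r$. For large $r$ we conclude that
$\E\|Z(z)-Z(z')\|_{\alpha'}^r\lesssim N^r|z-z'|^{\nu r}$. Now apply Kolmogorov's continuity theorem to
$z\mapsto Z(Tz)$.
\end{proof}

Suppose that $\Lambda=Q\cI_\eps+Q'\cI'_{\eps'}$, where $Q,Q'$ are deterministic bounded operators on
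$C([0,T]\times\T^3)$. If $\ell$ is a bounded linear functional on this space, then $\ell(\Lambda\xi)$
is a Wiener integral with standard deviation $\sup_{\|g\|_\cH\le1}|\ell(\Lambda g)|$. Lemma
\ref{lem:kolm} therefore gives
\begin{equation}\label{gauss}
\big\|\,\|\Lambda\xi\|_{C_T\cC^{\alpha'}}\big\|_{L^r(\Omega)}
\lesssim T^\nu\|\Lambda\|_{\cH\to C^\nu_T\cC^\alpha},\qquad\alpha'<\alpha\le0 .
\end{equation}

\begin{lemma}\label{lem:CM}
Let $\cK=L^2_1\cB\cap C^{\kappa/4}_1\cC^{-1/2-3\kappa/4}$. The operators $\cI_\eps:\cH\to\cK$ are
uniformly bounded, and $\omega:=\|\cI_\eps-\cI'_{\eps'}\|_{\cH\to\cK}\to0$ as $\eps,\eps'\to0$.
\end{lemma}

\begin{proof}
The energy estimate for the heat equation shows that $\cI$ maps $\cH$ boundedly into
$L^2_1H^2\cap H^1(0,1;L^2)$ and into $C_1H^1\cap C^{1/2}_1L^2$. By interpolation and Sobolev embedding,
it maps $\cH$ into $C^{\kappa/3}_1\cC^{-1/2-2\kappa/3}$. By \eqref{B}, the Aubin-Lions lemma and the
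Arzel\`a-Ascoli theorem, $\cI:\cH\to\cK$ is compact. If $(g_\eps)$ is bounded in $\cH$, then
$\rho_\eps*g_\eps-g_\eps$ is bounded and tends to $0$ weakly. Hence
$\|\cI_\eps-\cI\|_{\cH\to\cK}\to0$, and likewise for $\rho'$.
\end{proof}

Note that $\cK\subset E_T$ for $\zeta=-\gamma$, uniformly in $T\le1$. The next proposition contains the
only explicit moment computation of the paper.

\begin{proposition}\label{prop:X}
There is $\nu>0$ such that, for $h\le\frac12$ and $r<\infty$,
$$\sup_\eps\big\|\,\|\bX\|_h\big\|_{L^r(\Omega)}\lesssim h^\nu,\qquad
\lim_{\eps,\eps'\to0}\E\|\bX-\bX'\|_h=0 .$$
\end{proposition}

\begin{proof}
By \eqref{gauss} and Lemma \ref{lem:CM}, for $T\le1$ the $L^r(\Omega)$ norms of
$\|X\|_{C_T\cC^{-\gamma}}$ and $\|X-X'\|_{C_T\cC^{-\gamma}}$ are $O(T^{\kappa/4})$ and $O(\omega)$
respectively. It remains to treat $S_{X,X}$.

\medskip\noindent{\bf Reduction to a function.}
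The components of $S_{X,X}(t,s)w$ are linear combinations of terms
$\Gamma(w\prec X^b(s))\circ X^c(t)$. Here $\Gamma=e^{(t-s)\Delta}\mu(D)$, the fields $X^b,X^c$ are
components of $X$, and $w$ is now a scalar function. Such a term equals
\begin{equation}\label{split}
w\sum_jA_j(t,s)+\sum_jB_j\,\tilde\Delta_jX^c(t),
\end{equation}
where
$$A_j(t,s)=\Delta_j\Gamma X^b(s)\,\tilde\Delta_jX^c(t),\qquad
B_j=\Delta_j\Gamma(w\prec X^b(s))-w\,\Delta_j\Gamma X^b(s).$$
Looking at Fourier supports, we find
$$B_j(x)=\sum_{i:\,|i-j|\lesssim1}\int K_{j,t-s}(y)\big(\Delta_{<i-1}w(x-y)-w(x)\big)
\Delta_iX^b(s,x-y)\,dy .$$
The bracket is bounded by a constant times $(2^{-j}+|y|)^\beta\|w\|_\beta$, so \eqref{kernel} yields
\begin{equation}\label{comm}
\|B_j\|_{L^\infty}\lesssim2^{j(1+\gamma-\beta)}e^{-c4^j(t-s)}\|w\|_\beta\|X(s)\|_{-\gamma}.
\end{equation}
Since $1+2\gamma-\beta=\frac32+4\kappa$, the second sum in \eqref{split} is bounded in $L^\infty$ by a
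constant times
$$(t-s)^{-3/4-2\kappa}\|w\|_\beta\|X(s)\|_{-\gamma}\|X(t)\|_{-\gamma}.$$
This sum is bilinear in $(X(s),X(t))$, so it satisfies both assertions of the proposition. For the
first sum we use $\|wA\|_{-1/10}\lesssim\|w\|_\beta\|A\|_{-1/10}$. It then suffices to show that
$Z_j=(t-s)^{1-\kappa}A_j(t,s)$, viewed as a function of $z=(s,t-s)\in[0,h]^2$, satisfies
\begin{equation}\label{Zj}
\big\|\sup_z\|Z_j(z)\|_{-1/10}\big\|_{L^r(\Omega)}\lesssim2^{-j/20}h^\nu
\end{equation}
uniformly in $\eps$. Indeed, the bound then follows by summing over $j$. The convergence follows as
well: the tail of the series is uniformly small, and each $Z_j$ is a bounded quadratic function of
$X\in C_1\cC^{-\gamma}$.

\medskip\noindent{\bf Proof of \eqref{Zj}.}
By translation invariance, $\E A_j(t,s)$ does not depend on $x$. The law of $X$ is invariant under
$X\mapsto X(t,-x)$, because $\rho$ and the symbol of $e^{t\Delta}P$ are even in space. As $\mu$ is odd,
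this map turns $A_j(x)$ into $-A_j(-x)$. Hence $\E A_j=0$.

The Fourier coefficients $\hat X(t,k)$ and $\hat X(s,k')$ are independent unless $k'=\pm k$. For
$t\le1$ they satisfy
$$\E|\hat X(t,k)|^2\lesssim\|\rho\|_{L^1}^2\int_0^te^{-2|k|^2s}\,ds\lesssim(1+|k|)^{-2}.$$
The block $\Delta_lA_j$ vanishes unless $2^l\lesssim2^j$. It is a sum of $O(2^{3j}2^{3l})$ products
$\hat X^b(s,k)\hat X^c(t,k')$, with $1+|k|\sim1+|k'|\sim2^j$ and with coefficients of size
$O(2^je^{-c4^j(t-s)})$. In Wick's formula for its variance, each pair $(k,k')$ is matched only with
$(k,k')$ and $(k',k)$. Therefore
$$\E|\Delta_lA_j(t,s)(x)|^2\lesssim2^{3j+3l}\,2^{2j}e^{-2c4^j(t-s)}\,2^{-4j},$$
and so
$$\|\Delta_lZ_j(z,x)\|_{L^2(\Omega)}\lesssim2^{3(l-j)/2}2^{2\kappa j}\lesssim2^{l/12-j/15}.$$
By Lemma \ref{lem:CM}, the coefficients $\hat X(\cdot,k)$ involved are $\frac\kappa4$-H\"older in time
with values in $L^4(\Omega)$, with constants $O(2^j)$. Estimating term by term, we obtain the crude
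bound
$$\|\Delta_lZ_j(z,x)-\Delta_lZ_j(z',x)\|_{L^2(\Omega)}\lesssim2^{Cj}|z-z'|^{\kappa/4}.$$
We interpolate between the last two displays, giving a small weight to the second. The increment is
then bounded by a constant times $2^{l/12-j/20}|z-z'|^\nu$ for some $\nu>0$, and Lemma \ref{lem:kolm}
gives \eqref{Zj}.
\end{proof}

\subsection{N-S equation started from rest}

Let $U$ be the solution from rest associated with $X=\cI_\eps\xi$, and put $V=U-X=\frac12J(UU)$. Since
$V$ is a divergence, it has spatial mean zero at every time. The following observation takes the place
of renormalisation.

\begin{lemma}\label{lem:trans}
Let $W$ be a map from a set of distributions to $C([0,T]\times\T^3)$. Assume that its domain is
invariant under spatial translations and that $W$ commutes with them. Let $W_0$ be a deterministic
continuous field with spatial mean zero at every time, and let $\bar\xi$ be a white noise. If
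$$\Prob\big(W(\bar\xi)\text{ is defined and }|W(\bar\xi)-W_0|_T\le\delta\big)>\tfrac12,$$
then $|W_0|_T\le2\delta$.
\end{lemma}

\begin{proof}
Let $\Theta_y$ be the translation by $y\in\T^3$. The noises $\bar\xi$ and $\Theta_y\bar\xi$ have the
same law, so there is a realisation for which $W(\bar\xi)$ and
$W(\Theta_y\bar\xi)=\Theta_yW(\bar\xi)$ both lie within $\delta$ of $W_0$. Hence
$|W_0-\Theta_yW_0|_T\le2\delta$ for every $y$. The average of $W_0-\Theta_yW_0$ over $y$ is $W_0$.
\end{proof}

\begin{proposition}\label{prop:rest}
Let $h\le h_0:=T_0\wedge\frac12$ and $\delta>0$. Let $\mathcal{G}$ be the event that $U$ and $U'$
exist on $[0,h]$ and satisfy $\|\bU\|_h,\|\bU'\|_h\le K$ and $\|\bU-\bU'\|_h\le\delta$. Then
$$\limsup_{\eps,\eps'\to0}\Prob(\mathcal{G}^c)\le Ch^2,$$
where $C$ depends neither on $h$ nor on $\delta$.
\end{proposition}

\begin{proof}
Let $\bar\xi$ be an independent copy of $\xi$. For $\theta\in[0,\frac\pi2]$ put
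$$\xi_\theta=\xi\cos\theta+\bar\xi\sin\theta,\qquad\dot\xi_\theta=-\xi\sin\theta+\bar\xi\cos\theta .$$
For each $\theta$ these are independent white noises. A subscript $\theta$ marks objects built from
$\xi_\theta$. Thus $V_0=V(\xi)$ and $V_{\pi/2}=V(\bar\xi)$. By Lemma \ref{lem:classical}(ii), on every
compact time interval on which $U_\theta$ exists,
\begin{equation}\label{deriv}
\partial_\theta V_\theta=(R_{U_\theta}-1)\cI_\eps\dot\xi_\theta .
\end{equation}

The first component of $\bX_\theta$ is a linear form in $(\cos\theta,\sin\theta)$ and the second is a
quadratic form. Each is thus a combination, with bounded coefficients, of its values at
$\theta=0,\frac\pi4,\frac\pi2$. Proposition \ref{prop:X} and Markov's inequality with $r$ large now
give
\begin{equation}\label{circle}
\Prob\big(\sup_\theta\|\bX_\theta\|_h>1\big)\lesssim h^2,\qquad
\lim_{\eps,\eps'\to0}\Prob\big(\sup_\theta\|\bX_\theta-\bX'_\theta\|_h>\delta\big)=0 .
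\end{equation}
We shall also use that every event $\cA$ satisfies
\begin{equation}\label{markov}
\Prob\big(\Prob(\cA\,|\,\xi)\le\tfrac12\big)\le2\,\Prob(\cA^c).
\end{equation}

\medskip\noindent{\bf Uniform bound.}
Let $\sigma_\theta$ be the first time at which $\|V_\theta(t)\|_{-1/4}=1$, or $h$ if there is no such
time before $h$. By Lemma \ref{lem:classical}, $U_\theta$ exists on $[0,\sigma_\theta]$, and
$\theta\mapsto\sigma_\theta$ is lower semicontinuous. Set
$$Y_\theta=1_{\{\|\bX_\theta\|_h\le1\}}\,
\big|(R_{U_\theta}-1)\cI_\eps\dot\xi_\theta\big|_{\sigma_\theta}.$$
Condition on $\xi_\theta$. This fixes $U_\theta$ and $\sigma_\theta$, while $\dot\xi_\theta$ remains a
white noise. If $\|\bX_\theta\|_h\le1$, then $\|\bU_\theta\|_{\sigma_\theta}\le K$ by Lemma
\ref{lem:shift}. Proposition \ref{prop:lin} with $\zeta=-\gamma$ and Lemma \ref{lem:CM} then show that
$$\big\|(R_{U_\theta}-1)\cI_\eps\big\|_{\cH\to C^\kappa_{\sigma_\theta}\cC^{-1/6-\kappa}}\lesssim1 .$$
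As $-\frac16-\kappa>-\frac14$, \eqref{gauss} gives $\|Y_\theta\|_{L^r(\Omega)}\lesssim h^\kappa$ for
every $r$. By \eqref{circle} and the inequalities of Minkowski and Markov, the event
$$\cA=\Big\{\sup_\theta\|\bX_\theta\|_h\le1,\quad\int_0^{\pi/2}Y_\theta\,d\theta\le\tfrac18\Big\}$$
satisfies $\Prob(\cA^c)\lesssim h^2$, uniformly in $\eps$.

Let $T=T(\xi)$ be the first time at which $\|V_0(t)\|_{-1/4}=\frac12$, or $h$ if there is no such time
before $h$. We claim that on $\cA$
\begin{equation}\label{claim}
\sigma_\theta\ge T\quad\text{and}\quad|V_\theta-V_0|_T\le\tfrac18\qquad\text{for all }\theta .
\end{equation}
Indeed, $\sigma_\theta$ attains its minimum $\sigma_*$ at some angle $\theta_*$. All the $U_\theta$
exist on $[0,\sigma_*]$, and integrating \eqref{deriv} gives $|V_\theta-V_0|_{\sigma_*}\le\frac18$. If
$\sigma_*<T$, we would get $1=|V_{\theta_*}|_{\sigma_*}\le\frac12+\frac18$, which is absurd. This
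proves \eqref{claim}.

Now fix $\xi$ with $\Prob(\cA\,|\,\xi)>\frac12$. By \eqref{claim} with $\theta=\frac\pi2$, Lemma
\ref{lem:trans} applies to $W=V$ and $W_0=V_0$ on $[0,T]$. It gives $|V_0|_T\le\frac14$, which forces
$T=h$. Using \eqref{markov} and \eqref{claim} once more, we conclude that, uniformly in $\eps$,
\begin{equation}\label{bound}
\Prob\big(\sigma_\theta=h\text{ for all }\theta\big)\ge1-3\,\Prob(\cA^c)\ge1-Ch^2 .
\end{equation}
The same holds for the times $\sigma'_\theta$ associated with $V'_\theta$.

\medskip\noindent{\bf Convergence.}
Take $\eps,\eps'$ so small that $\omega\le\delta$. We call $\xi_\theta$ \emph{good} if
$$\sigma_\theta=\sigma'_\theta=h,\qquad\|\bX_\theta\|_h\le1,\qquad\|\bX'_\theta\|_h\le1,\qquad
\|\bX_\theta-\bX'_\theta\|_h\le\delta .$$
In that case put $D_\theta=V_\theta-V'_\theta$. By \eqref{deriv},
$\partial_\theta D_\theta=\Lambda_\theta\dot\xi_\theta$, where
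$$\Lambda_\theta=(R_{U_\theta}-R_{U'_\theta})\cI_\eps+(R_{U'_\theta}-1)(\cI_\eps-\cI'_{\eps'}).$$
Proposition \ref{prop:lin} and Lemmas \ref{lem:shift} and \ref{lem:CM} give
$$\|\Lambda_\theta\|_{\cH\to C^\kappa_h\cC^{-1/6-\kappa}}\lesssim|D_\theta|_h+\delta .$$
Let $\tilde Y_\theta=|\Lambda_\theta\dot\xi_\theta|_h/(|D_\theta|_h+\delta)$ if $\xi_\theta$ is good,
and $\tilde Y_\theta=0$ otherwise. Conditioning on $\xi_\theta$ and using \eqref{gauss} as before, we
get $\|\tilde Y_\theta\|_{L^r(\Omega)}\lesssim h^\kappa$. By \eqref{circle} and \eqref{bound}, the
event
$$\tilde\cA=\Big\{\xi_\theta\text{ is good for all }\theta,\quad
\int_0^{\pi/2}\tilde Y_\theta\,d\theta\le\tfrac18\Big\}$$
satisfies $\limsup_{\eps,\eps'\to0}\Prob(\tilde\cA^c)\lesssim h^2$.

On $\tilde\cA$ we have $|\partial_\theta D_\theta|_h=\tilde Y_\theta\,(|D_\theta|_h+\delta)$ for all
$\theta$, so Gronwall's lemma yields
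$$|D_{\pi/2}-D_0|_h\le(e^{1/8}-1)(|D_0|_h+\delta)\le\tfrac14(|D_0|_h+\delta).$$
Fix $\xi$ with $\Prob(\tilde\cA\,|\,\xi)>\frac12$. Then $\xi$ is good. Lemma \ref{lem:trans} with
$W=V-V'$ and $W_0=D_0$ gives $|D_0|_h\le\frac12(|D_0|_h+\delta)$, that is, $|D_0|_h\le\delta$. By Lemma
\ref{lem:shift} we obtain $\|\bU\|_h,\|\bU'\|_h\le K$ and $\|\bU-\bU'\|_h\le2K\delta$. In view of
\eqref{markov}, this is the assertion with $2K\delta$ in place of $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $L>\|Pu_0\|_\eta$ put $\tau^\eps_L=\inf\{t:\|u_\eps(t)\|_\eta\ge L\}\wedge L$. By Lemma
\ref{lem:classical} this time is positive and smaller than the lifetime of $u_\eps$, and
$\|u_\eps\|_\eta\le L$ on $[0,\tau^\eps_L]$.

\medskip\noindent{\bf Cauchy property.}
We first show that, for every $\delta\in(0,1]$,
\begin{equation}\label{cauchy}
\lim_{\eps,\eps'\to0}
\Prob\Big(\sup_{t\le\tau^\eps_L}\|u_\eps(t)-u'_{\eps'}(t)\|_\eta>\delta\Big)=0 .
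\end{equation}
Fix $h\le h_0\wedge T_{L+1}$, and put $n=\lceil L/h\rceil$, $M=2C_{L+1}$ and $\delta'=M^{-n}\delta$.
For $0\le k<n$, let $\mathcal{G}_k$ be the event of Proposition \ref{prop:rest} for the white noise
$\xi(kh+\cdot,\cdot)$, with $\delta'$ in place of $\delta$. We work on the intersection of these
events.

Suppose that $k<n$, that $kh\le\tau^\eps_L$, and that $\|u_\eps-u'_{\eps'}\|_\eta\le M^k\delta'$ on
$[0,kh]$. This is true for $k=0$. At time $kh$ both solutions have norm at most $L+1$. We restart them
there and apply Proposition \ref{prop:data}; since that result is pathwise, the dependence of the
starting values on the noise is harmless. Both solutions extend to $[kh,(k+1)h]$, and on this interval
they differ by at most $C_{L+1}(M^k\delta'+\delta')\le M^{k+1}\delta'$.

By induction they differ by at most $\delta$ on $[0,\tau^\eps_L]$. The upper limit in \eqref{cauchy}
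is thus at most $Cnh^2\le C(L+1)h$. Letting $h\to0$ proves \eqref{cauchy}.

\medskip\noindent{\bf Construction of the solution.}
Take $\rho'=\rho$. For large integers $n$, choose $\eps_n\downarrow0$ such that the probability in
\eqref{cauchy}, with $L=n$ and $\delta=2^{-n}$, is at most $2^{-n}$ whenever $\eps,\eps'\le\eps_n$.
Write $u_n=u_{\eps_n}$ and $s_n=\tau_n^{\eps_n}$. By the Borel-Cantelli lemma, almost surely
$$\sup_{t\le s_n}\|u_{n+1}(t)-u_n(t)\|_\eta\le2^{-n}\quad\text{for all large }n .$$
For such $n$ we have $\|u_{n+1}\|_\eta<n+1$ on $[0,s_n]$, and hence $s_{n+1}>s_n$. Define
$\tau=\lim s_n>0$, and $u=\lim u_n$ on $[0,\tau)$. Then
$\sup_{t\le s_n}\|u(t)-u_n(t)\|_\eta\le2^{1-n}$ for large $n$. In particular $u-e^{t\Delta}Pu_0$ is
continuous on $[0,\tau)$ with values in $\cC^\eta$.

For large $n$, either $s_n=n$ or $\|u(s_n)\|_\eta\ge n-1$. It follows that $u$ is unbounded on
$[0,\tau)$ if $\tau<\infty$. It also follows that, for each $L$, we have $\tau_L\le s_n$ for large
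$n$. As $u$ is bounded on compact subintervals of $[0,\tau)$, the times $\tau_L$ increase to $\tau$.

\medskip\noindent{\bf Convergence.}
If $2^{-n}\le\delta$ and $\eps\le\eps_n$, then
$$\Prob\Big(\sup_{t\le\tau_L}\|u_\eps-u\|_\eta>2\delta\Big)
\le\Prob(\tau_L>s_n)+\Prob\Big(\sup_{t\le s_n}\|u_n-u\|_\eta>\delta\Big)+2^{-n}.$$
The right hand side tends to $0$ as $n\to\infty$, which is the asserted convergence. For
$L>\|Pu_0\|_\eta$ it implies $\Prob(\tau_L\le\tau^\eps_{L+1})\to1$. By \eqref{cauchy}, the
approximations built from any other mollifier $\rho'$ therefore converge to the same $u$ on
$[0,\tau_L]$. \hfill$\Box$

\begin{remark}\label{rem:compare}
The process $u$ is the limit of the same approximations as in \cite[Theorem 1.1]{ZZ15}, so it is the
solution constructed there. We compare the proofs. Put $Y=J(XX)$. The paracontrolled proof in
\cite{ZZ15} needs
$$X,\qquad XX,\qquad XY,\qquad YY,\qquad J(XY)\circ X,$$
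and a resonant product of $X$ with a time integral of $\nabla X$. The proof by regularity structures
needs the corresponding elements of a model. We have used only $X$ and the analogue $\sum_jA_j$ of the
last product, which is what the linearised equation requires. The other four objects, and the divergent
constants that come with them, are replaced by Lemma \ref{lem:trans} and Proposition \ref{prop:rest}.

The approaches of \cite{ZZ15} do give something that ours does not: they exhibit $u$ as a continuous
function of $u_0$ and of finitely many explicit polynomials in the noise. Theorem \ref{main} does not
require this.
\end{remark}

\end{document}
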